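\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\CLSI}{CLSI}
\DeclareMathOperator{\MLSI}{MLSI}
\DeclareMathOperator{\CpSI}{C_pSI}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\BB}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Anti-transference with a single representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Junge and LaRacuente expressed a variant of the complete log-Sobolev constant of a sub-Laplacian on a compact Lie group as an infimum over all finite dimensional representations. We show that, up to a factor $1+\eps$, one representation is enough. On a compact connected group its dimension is at most a polynomial in $1/\eps$ which does not depend on the H\"ormander system. On a semisimple group the same representation serves all H\"ormander systems at once, and this fails when the center has dimension at least two. The method also gives a direct proof of their conjectured formula for the complete log-Sobolev constant itself.
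\end{abstract}
\maketitle

\section{Introduction}

Logarithmic Sobolev inequalities measure how fast a Markov semigroup loses entropy. Symmetry often allows one to pass such an estimate from a diffusion on a group to a quantum system on which the group acts. This paper is about the way back: how large must a quantum system be in order to determine the constant of the diffusion?

Let $T_t=e^{-tL}$ be a trace symmetric Markov semigroup, and let $E$ be the conditional expectation onto its fixed points. The \emph{modified log-Sobolev constant} $\MLSI(L)$ is the largest $\lambda$ such that
\begin{equation}\label{mlsi}
\lambda\, D(\rho\|E\rho)\le I(\rho):=\tau(L(\rho)\ln\rho)
\end{equation}
for positive $\rho$. The \emph{complete} constant $\CLSI(L)$ of \cite{GJL20} is the largest $\lambda$ which works for $L\otimes id_\M$ and every finite von Neumann algebra $\M$.

Let $G$ be a compact Lie group with Lie algebra $\g$. A finite family $\X=(X_j)$ in $\g$ defines a right invariant sub-Laplacian. For each unitary representation $u$ of $G$ on a finite dimensional space $H$, it also defines a Lindbladian on $\BB(H)$:
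\[
\Delta_\X=-\sum_jX_j^2,\qquad L_\X^H=\sum_j[a_j,[a_j,\cdot\,]],\qquad u(\exp tX_j)=e^{ita_j}.
\]
We call $\X$ a \emph{H\"ormander system} if it generates $\g$. The transference principle \cite{GJL20,BJLRS} gives $\CLSI(\Delta_\X)\le\CLSI(L^H_\X)$. Using Connes' trace theorem, Li, Junge and LaRacuente \cite[Theorem 1.1]{LJL} obtained the converse
\begin{equation}\label{source}
\CLSI^+(\Delta_\X)=\inf_H\CLSI^+(L_\X^H)
\end{equation}
for a variant $\CLSI^+$ built from $p$-entropies, and they conjectured it for $\CLSI$. Formula \eqref{source} involves all representations and comes with no rate. Our main result replaces the infimum by one term, uniformly in $\X$.

\begin{theorem}\label{main}
Let $G$ be a compact connected Lie group of dimension $n\ge1$. There is a constant $C$, depending only on $G$, with the following properties for $0<\eps<1$.
\begin{enumerate}
\item For every H\"ormander system $\X$ there is a representation $H$ with $\dim H\le C\eps^{-14n^3}$ and
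\begin{equation}\label{approx}
\CLSI(\Delta_\X)\le\CLSI(L_\X^H)\le(1+\eps)\CLSI(\Delta_\X).
\end{equation}
\item Let $G$ be semisimple, and let $H$ contain each of the finitely many irreducible representations of dimension at most $C\eps^{-7n^3}$. Then \eqref{approx} holds for this $H$ and all H\"ormander systems $\X$.
\end{enumerate}
The same is true for $\CLSI^+$.
\end{theorem}

The coefficients of $\X$ may differ by arbitrary orders of magnitude, and $\X$ may be arbitrarily close to a proper subalgebra. For example, one representation of $SO(k)$, $k\geq 3$, serves all the graph H\"ormander systems of \cite{LJL} on $k$ vertices, with arbitrary positive edge weights. Part (2) needs a hypothesis on the center. If the center has dimension at least two, no representation works for all $\X$, even up to a bounded factor (Proposition \ref{center}).

The first step of the proof already gives the conjectured formula.

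\begin{theorem}\label{exact}
For every compact Lie group $G$ and every finite family $\X$ in $\g$,
\[
\CLSI(\Delta_\X)=\inf_H\CLSI(L_\X^H).
\]
\end{theorem}

Gao, Junge, Xu and Zhang \cite{GJXZ} recently derived $p$-entropy inequalities from \eqref{mlsi} by superposing entropies. This argument shows $\CLSI^+=\CLSI$ (Lemma \ref{basic}), so Theorem \ref{exact} can also be deduced from \eqref{source}. Our proof uses only data processing. We are not aware of any earlier quantitative or uniform version.

To make the error in Theorem \ref{main} relative, we need the size of $\CLSI(\Delta_\X)$. Positivity is known for Lindbladians \cite{GR,GJLi} and for H\"ormander systems \cite{GJLL}. Those bounds involve an index, the size of a design, or a heat kernel estimate for the given $\X$. We use the following form, in which $\lambda_1$ is the spectral gap.

\begin{theorem}\label{size}
Let $G$ be a nontrivial compact connected Lie group. There are $c,C>0$, depending only on $G$, such that every H\"ormander system $\X$ with Carnot--Carath\'eodory diameter $R$ satisfies
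\[
cR^{-2}\le\CLSI(\Delta_\X)\le\MLSI(\Delta_\X)\le2\lambda_1(\Delta_\X)\le CR^{-2}.
\]
\end{theorem}

For Riemannian metrics the last inequality was conjectured by Eldredge, Gordina and Saloff-Coste \cite{EGS}, who proved it for $SU(2)$; see also \cite{Lau}. It serves here as a tool, and we include a proof.

The idea behind Theorem \ref{main} is to store a function on $G$ in a finite quantum reference frame and then read it out. This blurs the function by a probability measure. We bound the entropy lost in the blur by a small multiple of the Fisher information, and we construct frames whose resolution is a small fraction of $R$.

Some questions are not settled here. We do not know whether the infimum in Theorem \ref{exact} is always attained, or whether it always equals the scalar constant $\MLSI(\Delta_\X)$. The exponents in Theorem \ref{main} are not optimized, and we do not decide part (2) for groups with one dimensional center.

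Section 2 collects the entropy facts that we use. Section 3 introduces reference frames and proves Theorem \ref{exact}. Section 4 contains the geometric estimates, and Section 5 bounds the entropy loss. In Section 6 we prove Theorems \ref{size} and \ref{main}, and we discuss collective Lindbladians and the role of the center.

\section{Notation and background}

\subsection{Relative entropy}
Let $\N$ be a von Neumann algebra with a normal faithful finite trace $\tau$. The normalization of $\tau$ does not affect any constant. For positive invertible $\rho,\sigma\in\N$ and self-adjoint $x\in\N$ put
\begin{gather*}
S(\rho)=\tau(\rho\ln\rho),\qquad D(\rho\|\sigma)=\tau(\rho\ln\rho-\rho\ln\sigma-\rho+\sigma),\\
\|x\|_\rho^2=\int_0^\infty\tau\big(x(\rho+r)^{-1}x(\rho+r)^{-1}\big)\,dr .
\end{gather*}
The Hilbertian norm $\|\cdot\|_\rho$ is given by the Hessian of $S$. A \emph{channel} is a completely positive trace preserving map. We use four standard facts; see \cite{OP} and \cite[Section 2]{GR}.
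\begin{itemize}
\item[(E1)] $D$ is jointly convex and decreases under channels. The same holds for $(x,\rho)\mapsto\|x\|_\rho^2$, because $\|x\|_\rho^2=\lim_{s\to0}2s^{-2}D(\rho+sx\|\rho)$.
\item[(E2)] We have $\|x\|_{c\rho}^2=c^{-1}\|x\|_\rho^2$. If $\rho\le c\sigma$, then $\|x\|^2_\sigma\le c\|x\|_\rho^2$.
\item[(E3)] By Taylor's formula and (E2),
\[
D(\rho\|\sigma)=\int_0^1(1-t)\|\rho-\sigma\|^2_{(1-t)\sigma+t\rho}\,dt\le\|\rho-\sigma\|_\sigma^2 .
\]
\item[(E4)] If $\bar\sigma=\sum p_i\sigma_i$ is a convex combination, then for every positive invertible $\omega$,
\[
\sum p_iS(\sigma_i)-S(\bar\sigma)=\sum p_iD(\sigma_i\|\bar\sigma)\le\sum p_iD(\sigma_i\|\omega).
\]
The same holds for integrals.
\end{itemize}

\subsection{Formulation of $\CLSI$}
Let $\mu$ be the Haar probability measure of $G$, and let $\M$ be a finite von Neumann algebra. We consider two trace preserving actions $\alpha$ of $G$:
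\[
(\alpha_hf)(g)=f(h^{-1}g)\ \text{ on }L_\infty(G)\bar\otimes\M,\qquad
\alpha_h\rho=(u(h)\otimes1)\rho(u(h)\otimes1)^*\ \text{ on }\BB(H)\otimes\M .
\]
Write $\delta_Y=\frac{d}{dt}\alpha_{\exp tY}|_{t=0}$, and $\alpha_\nu=\int\alpha_h\,d\nu(h)$ for a probability measure $\nu$. In both cases the generator is $L=-\sum_j\delta_{X_j}^2$. The map $E$ is the average of $\alpha$ over the closed subgroup generated by the $\exp(tX_j)$.

Call $\rho$ \emph{regular} if it is positive and invertible and $h\mapsto\alpha_h\rho$ is smooth in norm. For such $\rho$,
\begin{equation}\label{fisher}
D(\rho\|E\rho)=S(\rho)-S(E\rho),\qquad I(\rho)=\sum_j\|\delta_{X_j}\rho\|_\rho^2 .
\end{equation}
It is enough to test \eqref{mlsi} on regular elements. Indeed, \eqref{mlsi} is equivalent to exponential decay of $D(T_t\rho\|E\rho)$, and this passes to the limit when we add small constants and smooth functions by right convolution. If $L=0$ we set $\CLSI(L)=\infty$.

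For $1<p<2$, let $\CpSI(L)$ be the largest $\lambda$ with
\begin{equation}\label{psi}
\lambda\big(\tau(\rho^p)-\tau((E\rho)^p)\big)\le p\,\tau(L(\rho)\rho^{p-1})
\end{equation}
for all $\M$ and $\rho$. As in \cite{LJL}, put $\CLSI^+(L)=\inf_p\CpSI(L)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\CLSI(\Delta_\X)\le\CLSI(L_\X^H)$.
\item If every irreducible component of $H$ occurs in $H'$, then $\CLSI(L^{H'}_\X)\le\CLSI(L_\X^H)$.
\item $\CLSI^+=\CLSI$, both for $\Delta_\X$ and for $L^H_\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is the transference principle. The map $\rho\mapsto(g\mapsto\alpha_{g^{-1}}\rho)$ is an equivariant trace preserving $*$-homomorphism into $L_\infty(G)\bar\otimes(\BB(H)\otimes\M)$. It therefore preserves both quantities in \eqref{fisher}.

(2) For some $k$, the space $H$ is a subrepresentation of $H'\otimes\mathbb C^k$, with $G$ acting trivially on $\mathbb C^k$. Absorb $\BB(\mathbb C^k)$ into $\M$ and test the inequality on $\rho\oplus1$.

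(3) We recall the superposition argument; see \cite{GJXZ}. For some $c_p>0$,
\[
(x^p)''=c_p\int_0^\infty s^{p-2}\big((x+s)\ln(x+s)\big)''\,ds .
\]
The expressions $\tau(\phi(\rho))-\tau(\phi(E\rho))$ and $\tau(L(\rho)\phi'(\rho))$ are linear in $\phi$ and vanish for affine $\phi$. So we obtain \eqref{psi} by integrating \eqref{mlsi} for $\rho+s$ against $c_ps^{p-2}ds$. Conversely, divide \eqref{psi} by $p-1$ and let $p\to1$.
\end{proof}

\section{Anti-transference}

\subsection{Reference frames}
Let $d_\pi$ and $\chi_\pi$ denote the dimension and the character of an irreducible representation $\pi$. For a finite set $F\subset\widehat G$, let $H_F\subset L_2(G)$ be the span of the matrix coefficients of the $\pi\in F$, with the left regular action. Its dimension is $\sum_Fd_\pi^2$. A \emph{frame} on $F$ is a unit vector
\[
\psi=\sum_{\pi\in F}b_\pi d_\pi\chi_\pi,\qquad b_\pi\ne0 .
\]
Its \emph{error distribution} is the probability measure $\nu=|\psi|^2\mu$.

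The two channels in the next proof are familiar from quantum reference frames \cite{BRS} and coherent state quantization \cite{Lieb}. They play the role that F{\o}lner sets play in the transference between Fourier and Schur multipliers \cite{NR}.

\begin{prop}\label{frame}
Let $\nu$ be the error distribution of a frame on $F$, and let $0\le\lambda\le\CLSI(L_\X^{H_F})$ be finite. Then every regular $f\in L_\infty(G)\bar\otimes\M$ satisfies
\[
\lambda\,D(\alpha_\nu f\|E\alpha_\nu f)\le I(f).
\]
\end{prop}

\begin{proof}
Give $\BB(H_F)$ the unnormalized trace, and put $\psi_g=\psi(g^{-1}\cdot)$. Define
\[
\Phi(f)=\int|\psi_g\rangle\langle\psi_g|\otimes f(g)\,d\mu(g),\qquad
\Psi(|\xi\rangle\langle\eta|\otimes x)(g)=\xi(g)\overline{\eta(g)}\,x .
\]
Both maps are channels. They intertwine the two actions, and hence they commute with each $\delta_Y$ and with $E$. The operator $\Phi(1)$ acts as $|b_\pi|^2$ on the coefficients of $\pi$, so $\Phi(f)$ is regular. Since $\psi$ is a class function,
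\[
\Psi\Phi(f)(x)=\int|\psi(g^{-1}x)|^2f(g)\,d\mu(g)=\int|\psi(h)|^2f(h^{-1}x)\,d\mu(h)=(\alpha_\nu f)(x).
\]
Apply (E1) to $\Psi$, then \eqref{mlsi} on $\BB(H_F)\otimes\M$, and then (E1) to $\Phi$ in \eqref{fisher}:
\[
\lambda D(\Psi\Phi f\|E\Psi\Phi f)\le\lambda D(\Phi f\|E\Phi f)\le I(\Phi f)\le I(f).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{exact}}
One inequality is Lemma \ref{basic}(1). For the other, take conjugation invariant neighborhoods shrinking to the identity $e$, and normalize their indicators in $L_2(G)$. By the Peter--Weyl theorem these functions can be approximated by frames. Hence there are frames whose error distributions $\nu_k$ converge weakly to the point mass at $e$.

For regular $f$ we have $\alpha_{\nu_k}f\to f$ in norm. Proposition \ref{frame} then gives $\lambda D(f\|Ef)\le I(f)$ for every finite $\lambda\le\inf_H\CLSI(L^H_\X)$. \qed

\begin{remark}
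All our proofs remain valid if $\M$ is restricted to matrix algebras. With that convention the environment is just a multiplicity space, and Theorem \ref{exact} reads $\CLSI(\Delta_\X)=\inf_H\MLSI(L^H_\X)$.
\end{remark}

\section{Uniform estimates for Carnot--Carath\'eodory balls}

From now on $G$ is connected, $n=\dim G\ge1$, and $\X$ is a H\"ormander system. Fix an $\Ad$-invariant inner product on $\g$. Write $\g=\mathfrak z\oplus\g'$, where $\mathfrak z$ is the center and $\g'=\g_1\oplus\dots\oplus\g_s$ is the sum of the simple ideals. The letters $c,C$ denote positive constants which depend only on $G$ and may change from line to line.

For $Y\in\spn\X$, let $|Y|_\X$ be the least Euclidean norm of a vector $(y_j)$ with $Y=\sum y_jX_j$. The Carnot--Carath\'eodory length is
\[
\ell(g)=\inf\Big\{\sum_i|Y_i|_\X:\ g=\exp Y_1\cdots\exp Y_k,\ Y_i\in\spn\X\Big\}.
\]
It is symmetric and subadditive. By Chow's theorem \cite{Mon} it is finite and continuous, and the balls $B(r)=\{\ell<r\}$ form a neighborhood base at $e$. Cutting a path in two shows that $B(r)B(r')=B(r+r')$. The diameter is $R=\max\ell$.

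\subsection{Volume of balls}
The first lemma is a quantitative escape from subspaces, of the kind used in product theorems \cite{dS}.

\begin{lemma}\label{span}
Let $\pi$ be an orthogonal representation of $G$ on a space $W$ of dimension $m$. Suppose that $\xi\in W$ satisfies $1\le|\xi|\le C_0$ and
\[
\max_g|\langle\pi(g)\xi,\eta\rangle|\ge|\eta|/C_0\qquad(\eta\in W).
\]
If $e\in A\subset G$ and $A^k=G$, then there are $g_1,\dots,g_m\in A^m$ such that the map $T(t)=\sum t_i\pi(g_i)\xi$ from $\mathbb R^m$ to $W$ is invertible, with
\[
\|T^{-1}\|\le2\sqrt m\,(3C_0^2k)^{m-1}.
\]
\end{lemma}

\begin{proof}
Let $K_j$ be the absolutely convex hull of $\pi(A^j)\xi$, and put $M_j=(3C_0^2k)^{j-1}$. We construct subspaces $V_j\ni\xi$ of dimension $j$ whose unit balls lie in $M_jK_j$. We start with $V_1=\mathbb R\xi$.

Let $j<m$, and let $P$ be the orthogonal projection onto $V_j$. The function $q(g)=\|(1-P)\pi(g)P\|$ is subadditive. The hypothesis, applied to a vector $\eta\perp V_j$, gives $\max q\ge C_0^{-2}$. Since $A^k=G$, there are $a\in A$ and a unit vector $v\in V_j$ such that $w=(1-P)\pi(a)v$ has norm at least $1/(C_0^2k)$. Moreover
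\[
w=\pi(a)v-P\pi(a)v\in2M_jK_{j+1}.
\]
So the unit ball of $V_{j+1}=V_j\oplus\mathbb Rw$ lies in $(1+2C_0^2k)M_jK_{j+1}\subset M_{j+1}K_{j+1}$.

Thus $M_mK_m$ contains the unit ball of $W$. Choose $g_i\in A^m$ so that $|\det T|$ is at least half of its supremum. Cramer's rule gives $K_m\subset T([-2,2]^m)$, and the bound follows.
\end{proof}

\begin{lemma}\label{factor}
If $s\ge1$, there is a simple ideal, say $\g_1$, such that for $0<\eps\le1$,
\[
Z\in\g_1,\quad|Z|\le c\eps^{2n}\quad\Longrightarrow\quad\exp Z\in B(C\eps R).
\]
\end{lemma}

\begin{proof}
Write $Y'$ for the component of $Y$ in $\g'$, and let $M=\max\{|Y'|:|Y|_\X\le1\}$. Then $\|\Ad(g)-1\|\le CM\ell(g)$. The average of $\Ad(g)$ vanishes on $\g'$, so $MR\ge c$. Hence there is $Y\in\spn\X$ with $|Y'|=1$ and $|Y|_\X\le CR$. Decompose
\[
Y=Y_0+\sum_{l\in J}\theta_lY_l,\qquad Y_0\in\mathfrak z,\quad Y_l\in\g_l,\quad|Y_l|=1,\quad0<\theta_l\le1 ,
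\]
where we number the ideals so that $\theta_1\ge n^{-1/2}$. We have no upper bound for $|Y_0|$ and no lower bound for the other $\theta_l$. The choice of $W$ and $\Theta$ below removes the dependence on these quantities.

Let $W=\mathbb R\oplus\bigoplus_{l\in J}\g_l$, $\pi=1\oplus\Ad$ and $\xi=(1,(Y_l)_{l\in J})$. The summands are absolutely irreducible and pairwise inequivalent. By Schur orthogonality,
\[
\int\langle\pi(g)\xi,\eta\rangle^2d\mu(g)\ge|\eta|^2/n .
\]
Apply Lemma \ref{span} with $C_0=\sqrt{n+1}$, $A=B(\eps R)$ and $k=\lceil2/\eps\rceil$. Since $m\le n+1$, we get $g_i\in B(m\eps R)$ with $\|T^{-1}\|\le1/\sigma$, where $\sigma=c\eps^n\le\eps$.

For $|t|\le c$ define
\[
Z_l(t)=\log\prod_{i=1}^m\exp\big(t_i\Ad(g_i)Y_l\big)\in\g_l .
\]
The second derivatives of $Z_l$ are bounded by $C$, for any choice of the $g_i$ and of the unit vector $Y_l$. Distinct ideals commute, so
\begin{equation}\label{product}
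\prod_{i=1}^mg_i\exp(t_iY)g_i^{-1}=\exp\Big(\sum_it_iY_0\Big)\prod_{l\in J}\exp Z_l(\theta_lt).
\end{equation}
Consider the $W$-valued map
\[
\Theta(t)=\Big(\sum_it_i,\ \big(\theta_l^{-1}Z_l(\theta_lt)\big)_{l\in J}\Big).
\]
We have $\Theta(0)=0$ and $\Theta'(0)=T$. Since $\theta_l\le1$, we also have $\|\Theta''\|\le C$.

Choose $c_1\le1$ small, depending only on $G$, and let $|y|\le c_1\sigma^2/2$. Then $t\mapsto t+T^{-1}(y-\Theta(t))$ is a $\frac12$-contraction of the ball $|t|\le c_1\sigma$ into itself. So $\Theta(t)=y$ has a solution in this ball. For $|Z|\le c\eps^{2n}$ we may take $y=(0,Z/\theta_1,0,\dots,0)$. The right side of \eqref{product} then equals $\exp Z$. The left side has length at most $2m^2\eps R+C\sigma R<C\eps R$.
\end{proof}

\begin{prop}\label{volume}
For $0<\eps\le1$ we have $\mu(B(\eps R))\ge c\eps^{2n^2}$.
\end{prop}

\begin{proof}
We use induction on $s$. If $s=0$, then $G$ is a torus, and $B(r)$ is the image of a ball for the Euclidean norm $|\cdot|_\X$ on $\g$. Hence $G=B(2R)$ is covered by $(C/\eps)^n$ translates of $B(\eps R)$.

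Let $s\ge1$. Let $N$ be the compact normal subgroup corresponding to the ideal $\g_1$ of Lemma \ref{factor}, and put $n_1=\dim N$. There are at most $s$ possibilities for $N$. The lemma, with $\eps$ rescaled, gives
\[
\mu_N\big(B(\eps R/2)\cap N\big)\ge c\eps^{2nn_1}.
\]
The image of $\X$ is a H\"ormander system on $G/N$. Its balls are the images of the balls $B(r)$, and its diameter is at most $R$. By induction, the image of $B(\eps R/2)$ has measure at least $c\eps^{2(n-n_1)^2}$; this is trivial if $N=G$.

If a coset of $N$ meets $B(\eps R/2)$, then its intersection with $B(\eps R)$ contains a translate of $B(\eps R/2)\cap N$. Integrate over the cosets and use $nn_1+(n-n_1)^2\le n^2$.
\end{proof}

\subsection{Frames with small error}
Frames are class functions, so we need a large conjugation invariant subset of a ball. We find it by the Fourier argument of Bogolyubov and Gowers \cite{Gow}.

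\begin{lemma}\label{invariant}
For $0<\eps\le1$ there is a symmetric, conjugation invariant open set $U\subset B(\eps R)$ with $\mu(U)\ge c\eps^{6n^3}$.
\end{lemma}

\begin{proof}
Put $A=B(\eps R/6)$ and $a=\mu(A)\ge c\eps^{2n^2}$. The matrices $A_\pi=\int_A\pi\,d\mu$ are self-adjoint, and $\sum_\pi d_\pi\tr A_\pi^2=a$. In particular $\tr A_\pi^4\le(a/d_\pi)\tr A_\pi^2$. The function
\[
\phi(h)=1_A*1_A*1_A*1_A(h)=\sum_\pi d_\pi\tr\big(A_\pi^4\pi(h)^*\big)
\]
vanishes outside $A^4$. The trivial representation gives $\phi(e)\ge a^4$.

For $Z\in\g'$ we have $\|d\pi(Z)\|\le Cd_\pi|Z|$. Indeed, $Z$ is conjugate to an element in the span of the coroots. By the representation theory of $\mathfrak{su}(2)$, the weights of $\pi$ have modulus less than $d_\pi$ on each coroot. Therefore
\[
|\phi(\exp Z)-\phi(e)|\le\sum_\pi d_\pi\cdot\frac a{d_\pi}\tr A_\pi^2\cdot Cd_\pi|Z|=Ca^2|Z| .
\]
It follows that $V=\exp\{Z\in\g':|Z|<ca^2\}$ is contained in $A^4$.

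Let $Z_0$ be the identity component of the center, and let $G'=\exp\g'$. For $g\in A$ we have $g^{-1}A\cap Z_0\subset A^2\cap Z_0$. Integration over the cosets of $Z_0$ gives $\mu_{Z_0}(A^2\cap Z_0)\ge a$.

Now take $U=V\cdot(A^2\cap Z_0)\subset A^6=B(\eps R)$. This set is symmetric and conjugation invariant. Multiplication $G'\times Z_0\to G$ is an open map and sends Haar measure to Haar measure. Hence $U$ is open, and $\mu(U)\ge ca^{2n}\cdot a\ge c\eps^{6n^3}$.
\end{proof}

\begin{prop}\label{goodframe}
For $0<\eps\le1$ there is a frame on a set $F$, with error distribution $\nu$, such that
\[
\sum_{\pi\in F}d_\pi^2\le C\eps^{-14n^3}\qquad\text{and}\qquad\nu\big(G\setminus B(\eps R)\big)\le\eps^2 .
\]
\end{prop}

\begin{proof}
Take $U\subset B(\eps R/2)$ from Lemma \ref{invariant}, and put $v=\mu(U)$. Expand $v^{-1}1_U=\sum_\pi a_\pi d_\pi\chi_\pi$. The coefficients $a_\pi$ are real, the trivial representation has coefficient $1$, and $\sum_\pi d_\pi^2a_\pi^2=1/v$. The function
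\[
\phi=v^{-2}1_U*1_U=\sum_\pi a_\pi^2d_\pi\chi_\pi
\]
vanishes outside $B(\eps R)$. Let $F=\{\pi:a_\pi^2\ge\eps^2v\}$, and let $\phi_F$ be the partial sum over $F$. Then
\[
\sum_Fd_\pi^2\le\eps^{-2}v^{-2}\le C\eps^{-14n^3},\qquad
\|\phi-\phi_F\|_2^2=\sum_{\pi\notin F}d_\pi^2a_\pi^4\le\eps^2 .
\]
Since $F$ contains the trivial representation, $\|\phi_F\|_2\ge1$. The frame $\psi=\phi_F/\|\phi_F\|_2$ has the required properties.
\end{proof}

\section{Entropy loss under averaging}

For regular $\rho$ and a probability measure $\nu$ on $G$, define the entropy loss
\[
J_\rho(\nu)=S(\rho)-S(\alpha_\nu\rho)=\int D(\alpha_h\rho\|\alpha_\nu\rho)\,d\nu(h).
\]
We bound it by chaining, as in Dudley's entropy integral \cite{Dud}. Horizontal paths were used earlier in \cite{GJLi} to bound complete log-Sobolev constants. We compare two elements by the quantity
\[
\Lambda(\rho,\sigma)=\|\rho-\sigma\|^2_{\rho+\sigma},
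\]
which is jointly convex by (E1) and invariant under $\alpha$.

\subsection{Two estimates for $\Lambda$}

\begin{lemma}\label{path}
If $\rho$ is regular and $g\in G$, then $\Lambda(\alpha_g\rho,\rho)\le5\,\ell(g)^2I(\rho)$.
\end{lemma}

\begin{proof}
By \eqref{fisher} and the Cauchy--Schwarz inequality, $\|\delta_Y\rho\|_\rho^2\le|Y|_\X^2I(\rho)$. Let $g=\exp Y_1\cdots\exp Y_k$, and let $\gamma:[0,1]\to G$ run through this product at constant speed. The path $\rho_t=\alpha_{\gamma(t)}\rho$ satisfies
\[
\|\dot\rho_t\|_{\rho_t}^2\le Q:=\Big(\sum_i|Y_i|_\X\Big)^2I(\rho).
\]
Put $\bar\rho=\int_0^1\rho_t\,dt$, $\sigma=\frac12(\rho_0+\rho_1)$ and $\omega=\frac12(\sigma+\bar\rho)$. Then
\[
\omega-\rho_0=\int_0^1\Big(\frac34-\frac t2\Big)\dot\rho_t\,dt,\qquad
\rho_1-\omega=\int_0^1\Big(\frac14+\frac t2\Big)\dot\rho_t\,dt .
\]
Joint convexity gives $\|\rho_i-\omega\|^2_{\bar\rho}\le\frac{13}{48}Q$ for $i=0,1$. Since $\bar\rho\le2\omega$, (E2) and (E3) give $D(\rho_i\|\omega)\le\frac{13}{24}Q$.

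On the other hand, $(1-t)\sigma+t\rho_i\le\rho_0+\rho_1$. So (E2) and (E3) give $D(\rho_i\|\sigma)\ge\frac18\Lambda(\rho_1,\rho_0)$. By (E4) we conclude that $\Lambda(\rho_1,\rho_0)\le\frac{13}3Q$. Now take the infimum over the products.
\end{proof}

\begin{lemma}\label{star}
Let $\sigma_i$ and $\sigma_*$ be positive and invertible, and let $\bar\sigma=\sum p_i\sigma_i$ be a finite convex combination with $p_i>0$. Then
\[
\sum_ip_iD(\sigma_i\|\bar\sigma)\le\sum_ip_i\Big(5+4\ln\frac1{p_i}\Big)\Lambda(\sigma_i,\sigma_*).
\]
\end{lemma}

\begin{proof}
Write $\Lambda_i=\Lambda(\sigma_i,\sigma_*)$ and $\omega=\frac12(\sigma_*+\bar\sigma)$. By homogeneity and joint convexity,
\[
\|\sigma_*-\omega\|_\omega^2=\tfrac12\Lambda(\bar\sigma,\sigma_*)\le\tfrac12\sum_jp_j\Lambda_j .
\]
Fix $i$ and put $\omega_t=(1-t)\omega+t\sigma_i$. Then
\[
\omega_t\ge(1-t)\omega\qquad\text{and}\qquad\omega_t\ge\tfrac12(1-t)\max(p_i,t)\,(\sigma_i+\sigma_*).
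\]
Hence, by (E3) and (E2),
\begin{align*}
D(\sigma_i\|\omega)&\le2\int_0^1(1-t)\big(\|\sigma_i-\sigma_*\|_{\omega_t}^2+\|\sigma_*-\omega\|^2_{\omega_t}\big)\,dt\\
&\le4\Lambda_i\int_0^1\frac{dt}{\max(p_i,t)}+\sum_jp_j\Lambda_j
=4\Lambda_i\Big(1+\ln\frac1{p_i}\Big)+\sum_jp_j\Lambda_j .
\end{align*}
Average over $i$ and apply (E4).
\end{proof}

\subsection{Chaining}

\begin{prop}\label{loss}
Let $\rho$ be regular, and let $\nu$ be a probability measure on $G$.
\begin{enumerate}
\item $J_\rho(\nu)\le CR^2I(\rho)$.
\item If $0<\eps\le1$ and $\nu(G\setminus B(\eps R))\le\eps^2$, then $J_\rho(\nu)\le C\eps R^2I(\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\nu=\sum p_i\nu_i$ with $p_i>0$, and that $\nu_i$ is carried by $zB(r_i)$ for a common $z\in G$. Lemma \ref{path} and joint convexity give $\Lambda(\alpha_{\nu_i}\rho,\alpha_z\rho)\le5r_i^2I(\rho)$. By (E4) and Lemma \ref{star},
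\begin{equation}\label{step}
\begin{aligned}
J_\rho(\nu)&=\sum_ip_iJ_\rho(\nu_i)+\sum_ip_iD(\alpha_{\nu_i}\rho\|\alpha_\nu\rho)\\
&\le\sum_ip_iJ_\rho(\nu_i)+5I(\rho)\sum_ip_i\Big(5+4\ln\frac1{p_i}\Big)r_i^2 .
\end{aligned}
\end{equation}

Let $J^*(r)$ be the supremum of $J_\rho(\nu)$ over all $\nu$ carried by some ball $zB(r)$. By (E4),
\[
J^*(r)\le\sup_{g\in B(r)}D(\alpha_g\rho\|\rho),
\]
which tends to $0$ as $r\to0$.

Choose a maximal family of disjoint balls $z_iB(r/4)$. It has at most $1/\mu(B(r/4))$ members, and the balls $z_iB(r/2)$ cover $G$. Split a measure on $zB(r)$ along a Borel partition subordinate to this cover. Then \eqref{step}, with $r_i=r$, gives
\[
J^*(r)\le J^*(r/2)+25r^2I(\rho)\Big(1+\ln\frac1{\mu(B(r/4))}\Big).
\]
Iterate this inequality and insert Proposition \ref{volume}. We obtain
\begin{equation}\label{dudley}
J^*(\eps R)\le C\eps^2\ln(4/\eps)\,R^2I(\rho)\qquad(0<\eps\le2).
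\end{equation}
The case $\eps=2$ is (1).

For (2), write $\nu=p_1\nu_1+p_2\nu_2$, where $\nu_1$ is carried by $B(\eps R)$ and $p_2\le\eps^2$. A term of weight zero is omitted. Use \eqref{step} with $z=e$, $r_1=\eps R$ and $r_2=2R$. The function $p(5+4\ln\frac1p)$ is increasing on $(0,1]$, so
\[
J_\rho(\nu)\le J^*(\eps R)+\eps^2J^*(2R)+5\eps^2R^2I(\rho)\Big(5+4\big(5+8\ln\tfrac1\eps\big)\Big).
\]
By \eqref{dudley}, this is at most $C\eps R^2I(\rho)$.
\end{proof}

\section{From all representations to one}

\subsection{Proofs of the main results}
Since $G$ is connected and $\X$ is a H\"ormander system, $E=\alpha_\mu$.

\begin{proof}[Proof of Theorem \ref{size}]
We have $D(f\|Ef)=J_f(\mu)$, so the first inequality is Proposition \ref{loss}(1). The second is trivial. The third follows by testing \eqref{mlsi} on scalar functions close to $1$.

For the last one, put $\phi(g)=\int\ell(gh)\kappa(h)\,d\mu(h)$, where $\kappa$ is a smooth probability density supported in $B(R/8)$. Then $\phi$ is smooth and $|\phi-\ell|\le R/8$. Moreover $|Y\phi|\le|Y|_\X$ for all $Y\in\spn\X$, which means that $\sum_j(X_j\phi)^2\le1$.

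Choose $g_0$ with $\ell(g_0)=R$. We have $\phi\le3R/8$ on $B(R/4)$, and $\phi\ge5R/8$ on $g_0B(R/4)$. So the variance of $\phi$ is at least $\mu(B(R/4))R^2/64$. By Proposition \ref{volume} this is at least $cR^2$, and therefore $\lambda_1\le CR^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality in \eqref{approx} is Lemma \ref{basic}(1). Let $0<\eps'\le1$, and take $F$ and $\nu$ from Proposition \ref{goodframe} with parameter $\eps'$. For regular $f$ we have $E\alpha_\nu f=Ef$. Propositions \ref{loss}(2) and \ref{frame} give
\[
D(f\|Ef)=J_f(\nu)+D(\alpha_\nu f\|Ef)\le\Big(C\eps'R^2+\frac1{\CLSI(L_\X^{H_F})}\Big)I(f).
\]
By Theorem \ref{size}, $0<\CLSI(\Delta_\X)\le CR^{-2}$. Hence
\[
\frac1{\CLSI(\Delta_\X)}\le\frac{C\eps'}{\CLSI(\Delta_\X)}+\frac1{\CLSI(L_\X^{H_F})}.
\]
Choose $\eps'=c\eps$ so that $C\eps'\le\eps/2$. Since $(1-\eps/2)^{-1}\le1+\eps$, this proves (1) with $H=H_F$.

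Every irreducible component of $H_F$ has dimension at most $(\sum_Fd_\pi^2)^{1/2}\le C\eps^{-7n^3}$. If $G$ is semisimple, Weyl's dimension formula shows that there are only finitely many such representations. So (2) follows from Lemma \ref{basic}(2). The statement for $\CLSI^+$ follows from Lemma \ref{basic}(3).
\end{proof}

\subsection{Collective Lindbladians}
Fix a faithful representation $H$, and put $H_m=(\mathbb C\oplus H\oplus\bar H)^{\otimes m}$. The generator $L_\X^{H_m}$ describes $m$ particles driven by the same noise. Such generators appear in \cite[Section 5.2]{LJL}. For semisimple groups, the number of particles needed for a given accuracy does not depend on the noise.

\begin{cor}
Let $G$ be semisimple. There is $C_1=C_1(G,H)$ such that, for all $m\ge C_1$ and all H\"ormander systems $\X$,
\[
\CLSI(\Delta_\X)\le\CLSI(L_\X^{H_m})\le\big(1+C_1m^{-1/(7n^3)}\big)\CLSI(\Delta_\X).
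\]
\end{cor}

\begin{proof}
By Gordan's lemma, the dominant weights of $G$ form a monoid with finitely many nonzero generators $w_i$. Since $H$ is faithful, all the corresponding representations occur in some $H_{m_0}$ \cite{BtD}.

Let $\pi$ have highest weight $w=\sum k_iw_i$. The sum of the values on the simple coroots is at least $1$ for each $w_i$, and at most $nd_\pi$ for $w$. Hence $\sum k_i\le nd_\pi$. The tensor product of highest weight vectors then shows that $\pi$ occurs in $H_m$ whenever $m\ge m_0nd_\pi$. Apply Theorem \ref{main}(2).
\end{proof}

\subsection{Groups with center}
In Theorem \ref{main}(1) the representation must in general depend on $\X$.

\begin{prop}\label{center}
Suppose that the center of $G$ has dimension at least two. For every finite dimensional representation $H$, the ratio $\CLSI(L_\X^H)/\CLSI(\Delta_\X)$ is unbounded as $\X$ ranges over the H\"ormander systems.
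\end{prop}

\begin{proof}
The torus $G/G'$ has dimension at least two, and only finitely many of its characters occur in $\BB(H)$. So it has a primitive character $\gamma$ such that no $\gamma^k$ with $k\ne0$ occurs in $\BB(H)$. The kernel $N\subset G$ of $\gamma$ is connected and nontrivial. The $N$-invariant part of $\BB(H)$ is a sum of powers of $\gamma$, and hence it is $G$-invariant.

Let $\mathcal Y$ be a basis of the Lie algebra of $N$, and choose $X_0$ with $d\gamma(X_0)=i$. Put $\X_t=t\mathcal Y\cup\{X_0\}$ for $t>0$. Then $\Delta_{\X_t}\gamma=\gamma$, so $\CLSI(\Delta_{\X_t})\le2$.

The generators $L^H_{\X_t}$ and $L^H_{\mathcal Y}$ have the same fixed points. By \eqref{fisher},
\[
\CLSI(L_{\X_t}^H)\ge t^2\CLSI(L^H_{\mathcal Y}).
\]
The last constant is positive by Lemma \ref{basic}(1) and Theorem \ref{size}, applied to $N$. Let $t\to\infty$.
\end{proof}

\begin{thebibliography}{BJLRS19}

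\bibitem[BJLRS19]{BJLRS}
I. Bardet, M. Junge, N. LaRacuente, C. Rouz\'e and D. Stilck Fran\c{c}a.
Group transference techniques for the estimation of the decoherence times and capacities of quantum Markov semigroups. arXiv:1904.11043.

\bibitem[BRS07]{BRS}
S. D. Bartlett, T. Rudolph and R. W. Spekkens.
Reference frames, superselection rules, and quantum information. \emph{Rev. Mod. Phys.} 79 (2007), 555--609.

\bibitem[BtD85]{BtD}
T. Br\"ocker and T. tom Dieck.
\emph{Representations of compact Lie groups}. Springer, 1985.

\bibitem[dS15]{dS}
N. de Saxc\'e.
A product theorem in simple Lie groups. \emph{Geom. Funct. Anal.} 25 (2015), 915--941.

\bibitem[Dud67]{Dud}
R. M. Dudley.
The sizes of compact subsets of Hilbert space and continuity of Gaussian processes. \emph{J. Funct. Anal.} 1 (1967), 290--330.

\bibitem[EGS18]{EGS}
N. Eldredge, M. Gordina and L. Saloff-Coste.
Left-invariant geometries on $SU(2)$ are uniformly doubling. \emph{Geom. Funct. Anal.} 28 (2018), 1321--1367.

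\bibitem[GJL20]{GJL20}
L. Gao, M. Junge and N. LaRacuente.
Fisher information and logarithmic Sobolev inequality for matrix-valued functions. \emph{Ann. Henri Poincar\'e} 21 (2020), 3409--3478.

\bibitem[GJLL22]{GJLL}
L. Gao, M. Junge, N. LaRacuente and H. Li.
Relative entropy decay and complete positivity mixing time. arXiv:2209.11684.

\bibitem[GJLi21]{GJLi}
L. Gao, M. Junge and H. Li.
Geometric approach towards complete logarithmic Sobolev inequalities. arXiv:2102.04434.

\bibitem[GJXZ26]{GJXZ}
L. Gao, M. Junge, Z. Xu and H. Zhang.
Noncommutative $L_p$-Poincar\'e inequalities. arXiv:2610.25277.

\bibitem[GR21]{GR}
L. Gao and C. Rouz\'e.
Complete entropic inequalities for quantum Markov chains. arXiv:2102.04146.

\bibitem[Gow08]{Gow}
W. T. Gowers.
Quasirandom groups. \emph{Combin. Probab. Comput.} 17 (2008), 363--387.

\bibitem[Lau20]{Lau}
E. A. Lauret.
Diameter and Laplace eigenvalue estimates for left-invariant metrics on compact Lie groups. arXiv:2004.00350.

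\bibitem[LJL20]{LJL}
H. Li, M. Junge and N. LaRacuente.
Graph H\"ormander systems. arXiv preprint, June 2020.

\bibitem[Lie73]{Lieb}
E. H. Lieb.
The classical limit of quantum spin systems. \emph{Comm. Math. Phys.} 31 (1973), 327--340.

\bibitem[Mon02]{Mon}
R. Montgomery.
\emph{A tour of subriemannian geometries, their geodesics and applications}. Amer. Math. Soc., 2002.

\bibitem[NR11]{NR}
S. Neuwirth and \'E. Ricard.
Transfer of Fourier multipliers into Schur multipliers and sumsets in a discrete group. \emph{Canad. J. Math.} 63 (2011), 1161--1187.

\bibitem[OP93]{OP}
M. Ohya and D. Petz.
\emph{Quantum entropy and its use}. Springer, 1993.

\end{thebibliography}
\end{document}
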